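\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
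\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title[Skolem--Mahler--Lech for Noncommutative Algebras]{On the Skolem--Mahler--Lech Problem\\ for Weyl Algebras and Other Quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Skolem--Mahler--Lech theorem for arbitrary automorphisms of Weyl algebras, enveloping algebras, rings of differential operators, quantum tori and quantum matrices in characteristic zero. It extends the dynamical Mordell--Lang theorem of Bell and Lagarias from ideals of commutative algebras to left ideals and modules. We also prove the theorem for the quotient division rings of these algebras, which answers, for those rings, questions of Duarte on zeros of skew linear recurrences. The main tool is a $p$-adic norm on modules, obtained from an Artin--Rees lemma for elements that are central only modulo $p$.
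\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We prove a dynamical Mordell--Lang theorem for automorphisms of a class of noncommutative algebras that contains the Weyl algebras and the enveloping algebras of all finite-dimensional Lie algebras. We then prove it for the corresponding quotient division rings. Such an algebra may have no nonzero finite-dimensional modules, so there are no points at which to evaluate its elements. We show that one can nevertheless interpolate orbits $p$-adically, in a Banach space built from the centre that the algebra acquires modulo $p$.

We first recall what is known. Call a subset of $\ZZ$ an \emph{SML set} if it is the union of a finite set and finitely many doubly infinite arithmetic progressions. The Skolem--Mahler--Lech theorem \cite{Lech} says that if $T$ is an invertible linear map of a finite-dimensional vector space in characteristic zero, $u$ is a vector and $N$ is a subspace, then $\{n : T^nu\in N\}$ is an SML set. Bell \cite{Bell} proved the same for the times at which the orbit of a point under an automorphism of an affine variety meets a subvariety. Bell, Ghioca and Tucker \cite{BGT} treated \'etale maps. Bell and Lagarias \cite{BL} then found a form of the theorem that does not mention points: if $\sigma$ is an automorphism of a finitely generated commutative algebra in characteristic zero, and $I$ and $I'$ are ideals, then $\{n:\sigma^n(I)\subseteq I'\}$ is an SML set. Lesieutre and Litt \cite{LL} obtained a version for closed subschemes of smooth varieties.

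The noncommutative results that we know of concern rings that embed in finite-dimensional algebras. Ghioca and Huang \cite{GH} study Mordell--Lang problems in finite-dimensional division algebras. Duarte \cite{Duarte} considers \emph{skew linear recurrences}
\begin{equation}\label{eq:rec}
s_n=a_1\sigma(s_{n-1})+a_2\sigma^2(s_{n-2})+\cdots+a_d\sigma^d(s_{n-d})\qquad(n\geq d)
\end{equation}
in a ring with an automorphism $\sigma$. He shows that the zero set is eventually periodic if the ring embeds in a finite-dimensional algebra in characteristic zero and the $a_j$ have finite $\sigma$-orbits. He asks whether the embedding can be dispensed with for division rings, and what can replace the finiteness of the orbits when $\sigma$ has infinite order \cite[Questions 1 and 2]{Duarte}.

The problem for ideals and the problem for recurrences have a common formulation. Recall that an additive map $T$ of a left module is \emph{$\sigma$-semilinear} if $T(ay)=\sigma(a)T(y)$.

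\begin{question}\label{q:main}
Let $B$ be a noetherian algebra over a field $k$ of characteristic zero, and let $\sigma$ be a $k$-algebra automorphism of $B$. Let $T$ be a $\sigma$-semilinear bijection of a finitely generated left $B$-module $M$, let $N\subseteq M$ be a submodule, and let $u\in M$. Is
\[
\{n\in\ZZ : T^nu\in N\}
\]
an SML set?
\end{question}

For example, let $B=k\langle x,\partial\rangle$ be the first Weyl algebra, and let $\sigma(x)=\partial$ and $\sigma(\partial)=\partial^2-x$. The operators $P_n=\sigma^n(x)$ satisfy $P_{n+1}=P_n^2-P_{n-1}$, and $P_n$ has order $2^{n-1}$ for $n\geq1$. They span an infinite-dimensional space, so the classical theorem does not apply. Given power series $f,g\in k[[x]]$, take $M=B^2$ with $T$ acting by $\sigma$ on each coordinate, $u=(x,1)$, and $N=\{(P,P'):Pf=P'g\}$. Question \ref{q:main} then asks about the set of $n$ for which $f$ solves the differential equation $P_nf=g$.

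To describe the algebras that we treat, let $A$ be a noetherian $k$-algebra. A \emph{model} of $A$ consists of a finitely generated subring $R\subseteq k$ and a finitely generated $R$-subalgebra $A_R\subseteq A$ that is free as an $R$-module and satisfies $A_R\otimes_Rk=A$. For a ring $S$ with $R\subseteq S\subseteq k$ we write $A_S=A_R\otimes_RS\subseteq A$.

\begin{definition}\label{def:cf}
We say that $A$ has \emph{centrally finite reductions} if it has a model with the following properties:
\begin{enumerate}
\item for every finitely generated ring $S$ with $R\subseteq S\subseteq k$ and every finitely generated left $A_S$-module $Q$, there is a nonzero $s\in S$ such that $Q[1/s]$ is free over $S[1/s]$;
\item for every prime $p$ and every homomorphism $R\to\FF_p$, the ring $A_R\otimes_R\FF_p$ is a finitely generated module over its centre.
\end{enumerate}
If moreover $A$ and all of the rings in (2) are domains, we say that the reductions are \emph{integral}.
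\end{definition}

We check in the appendix that the following algebras have integral centrally finite reductions: Weyl algebras, rings of differential operators on smooth geometrically integral affine varieties, enveloping algebras of finite-dimensional Lie algebras, quantum affine spaces, quantum tori, and quantum matrices. The quantum parameters are arbitrary. Every factor algebra of one of these has centrally finite reductions, and in particular so does every finitely generated commutative algebra. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic zero and let $A$ be a $k$-algebra with centrally finite reductions. Question \ref{q:main} has a positive answer in each of the following cases:
\begin{enumerate}
\item $B=A$;
\item the reductions of $A$ are integral, and $B$ is the quotient division ring of $A$.
\end{enumerate}
\end{theorem}

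In neither case is $\sigma$ required to preserve a filtration, and in the second case it need not preserve $A$. The first case is proved in \S\ref{sec:algebras}. It has the following consequence.

\begin{corollary}\label{cor:ideals}
Let $A$ be as in Theorem \ref{thm:main}, let $\sigma$ be a $k$-algebra automorphism of $A$, and let $I$ and $I'$ be left ideals.
\begin{enumerate}
\item The set $\{n\in\ZZ:\sigma^n(I)\subseteq I'\}$ is an SML set.
\item If $A$ is a domain and $\bigcap_{n\in\ZZ}\sigma^n(I)=0$, then $\bigcap_{n\in\mathcal S}\sigma^n(I)=0$ for every infinite set $\mathcal S\subseteq\ZZ$.
\end{enumerate}
\end{corollary}

For commutative $A$, part (1) is the theorem of Bell and Lagarias. Part (2) is the noncommutative form of the statement that a dense orbit of an automorphism is critically dense \cite[\S5]{BGT}. The second case of Theorem \ref{thm:main} is proved in \S\ref{sec:division}. It shows that both of Duarte's hypotheses can be dropped for the division rings in question.

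\begin{corollary}\label{cor:rec}
Let $D$ be a division ring as in Theorem \ref{thm:main}(2), and let $\sigma$ be any $k$-algebra automorphism of $D$. If a sequence $(s_n)_{n\geq0}$ in $D$ satisfies \eqref{eq:rec} with $a_1,\dots,a_d\in D$, then $\{n\geq 0:s_n=0\}$ is the union of a finite set and finitely many infinite arithmetic progressions.
\end{corollary}

We do not treat arbitrary division rings, nor the part of \cite[Question 2]{Duarte} that involves a nonzero $\sigma$-derivation. In \S\ref{sec:limits} we give three examples that mark the limits of Theorem \ref{thm:main}.

Both cases of Theorem \ref{thm:main} are deduced from a statement at a single prime, which we prove in \S\ref{sec:local} using the norm constructed in \S\ref{sec:norm}. A bar denotes reduction modulo $p$.

\begin{theorem}\label{thm:local}
Let $p$ be an odd prime and let $\Lambda$ be a $\ZZ_{(p)}$-algebra such that $\ol\Lambda$ is a finitely generated module over a noetherian central subring $Z$. Let $\fa$ be an ideal of finite index in $Z$, and let $\sigma$ be an automorphism of $\Lambda$ with $\ol\sigma(\fa\ol\Lambda)=\fa\ol\Lambda$. Let $\rho:M\to Q$ be a homomorphism of finitely generated left $\Lambda$-modules, and let $T$ be a $\sigma$-semilinear bijection of $M$. Assume that
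\begin{equation}\label{eq:sep}
Q\text{ has no $p$-torsion},\qquad\bigcap_{n\geq0}p^nQ=0,\qquad\bigcap_{n\geq0}\fa^n\ol Q=0.
\end{equation}
Then there is an integer $m\geq1$ such that, for every $u\in M$, the set $\{n\in\ZZ:\rho(T^{mn}u)=0\}$ is either finite or equal to $\ZZ$.
\end{theorem}

Several ideas in the proof come from earlier work. The interpolation of iterates by a binomial series is Skolem's method, in the form given to it by Bell \cite{Bell} and Poonen \cite{Poonen}. Automorphisms of Weyl algebras were studied through the centre modulo $p$ by Tsuchimoto \cite{Tsu} and by Belov-Kanel and Kontsevich \cite{BK}. Definition \ref{def:cf} is close to the notion of an algebra with PI reductions of Etingof and Walton \cite{EW}. Norms that weight $p$ differently from the other generators of an ideal appear in the work of Schneider and Teitelbaum \cite{ST} on distribution algebras. Finally, in \S\ref{sec:division} we follow Amerik \cite{Amerik} in using Hrushovski's theorem \cite{Hru} to find a periodic orbit modulo $p$ that avoids a given divisor.

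\vspace{0.5em}
\noindent\textbf{Notation.} The field $k$ always has characteristic zero, and $\NN=\{0,1,2,\dots\}$. Noetherian means left and right noetherian, and modules are left modules unless we say otherwise. Given elements $z_1,\dots,z_h$ of a ring and $\alpha\in\NN^h$, we write $z^\alpha=z_1^{\alpha_1}\cdots z_h^{\alpha_h}$ and $|\alpha|=\alpha_1+\cdots+\alpha_h$.

\section{Constructing a $p$-adic norm on a module}\label{sec:norm}
On a smooth variety, one prepares for $p$-adic interpolation by choosing coordinates at a point modulo $p$ and dividing them by $p$. This does not carry over to our setting. In the Weyl algebra the natural coordinates are $x^p$ and $\partial^p$, and the commutator of $\partial^p/p$ and $x^p/p$ has the non-integral constant term $p!/p^2$. We instead give the coordinates size $p^{-1/e}$ for a large integer $e$. The purpose of this section is to show that $e$ can be chosen so that a given module embeds in the resulting Banach space.

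\begin{notation}
In this section and the next, $p$, $\Lambda$, $Z$, $\fa$ and $Q$ are as in Theorem \ref{thm:local}. In addition:
\begin{enumerate}
\item $z_1,\dots,z_h\in\Lambda$ are lifts of generators of the ideal $\fa$ of $Z$, where $h\geq1$;
\item $J$ is the preimage of $\fa\ol\Lambda$ in $\Lambda$;
\item $J^n=\Lambda$ for $n\leq0$.
\end{enumerate}
\end{notation}

Thus $J=p\Lambda+\sum_iz_i\Lambda$ is a two-sided ideal, and $z_ia-az_i\in p\Lambda$ for all $a\in\Lambda$. We have $J^nJ^{n'}\subseteq J^{n+n'}$ for all integers $n$ and $n'$.

\begin{lemma}\label{l:words}
Let $n\geq0$.
\begin{enumerate}
\item Reordering the factors of a product $z_{i_1}\cdots z_{i_n}$ changes it by an element of $pJ^{n-2}$.
\item We have $J^n\subseteq\sum_{|\alpha|=n}z^\alpha\Lambda+pJ^{n-2}$.
\item The ring $\Lambda/J^n$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Exchanging two adjacent factors changes the product by a term in which those two factors are replaced by their commutator. The commutator lies in $p\Lambda$ and the other $n-2$ factors lie in $J$. This proves (1).

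Statement (2) is clear for $n=0$. If it holds for $n$, then
\[
J^{n+1}\subseteq\sum_{|\alpha|=n}z^\alpha J+pJ^{n-1}\subseteq\sum_{|\alpha|=n}\sum_{i=1}^h z^\alpha z_i\Lambda+pJ^{n-1},
\]
and (1) gives the statement for $n+1$.

The ring $\Lambda/J$ is a finitely generated module over $Z/\fa$, so it is finite. If $J^n=\sum_jy_j\Lambda$, then $J^{n+1}=\sum_jy_jJ$. By induction every $J^n$ is a finitely generated right ideal. Hence $J^n/J^{n+1}$ is a finitely generated right $\Lambda/J$-module, and (3) follows.
\end{proof}

We now prove the Artin--Rees lemma that determines $e$.

\begin{proposition}\label{p:AR}
There is an integer $e\geq2$ such that
\[
pQ\cap J^nQ\subseteq pJ^{n-e}Q\qquad\text{for all }n\in\ZZ.
\]
\end{proposition}
\begin{proof}
Let $X_1,\dots,X_h$ be commuting indeterminates. Since $\ol Q$ is finitely generated over $Z$, the graded module $\ol Q[X]$ is finitely generated over the noetherian ring $Z[X]$. Put
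\[
\K_n=\Big\{\sum_{|\alpha|=n}X^\alpha\ol q_\alpha\ :\ \sum_{|\alpha|=n}\ol z^\alpha\ol q_\alpha=0\text{ in }\ol Q\Big\}.
\]
Then $\bigoplus_n\K_n$ is a graded $Z[X]$-submodule of $\ol Q[X]$. Choose $e\geq2$ such that it is generated in degrees at most $e$. For $n\geq e$ we then have
\begin{equation}\label{eq:syz}
\K_n=\sum_{|\beta|=n-e}X^\beta\K_e.
\end{equation}

The proposition is trivial for $n\leq e$, so let $n>e$ and $q\in pQ\cap J^nQ$. Note that $pJ^{n-2}Q\subseteq pJ^{n-e}Q$. By Lemma \ref{l:words}(2) we may therefore assume that $q=\sum_{|\alpha|=n}z^\alpha q_\alpha$ with $q_\alpha\in Q$, and still $q\in pQ$. Then $\sum_\alpha X^\alpha\ol q_\alpha\in\K_n$. By \eqref{eq:syz}, there are elements $q_{\beta,\gamma}$ and $y_\beta$ of $Q$, indexed by $|\beta|=n-e$ and $|\gamma|=e$, such that
\[
q_\alpha\equiv\sum_{\beta+\gamma=\alpha}q_{\beta,\gamma}\pmod{pQ}\qquad\text{and}\qquad\sum_\gamma z^\gamma q_{\beta,\gamma}=py_\beta.
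\]
Using Lemma \ref{l:words}(1), we find that modulo $pJ^{n-2}Q$,
\[
q\equiv\sum_{\beta,\gamma}z^{\beta+\gamma}q_{\beta,\gamma}\equiv\sum_\beta z^\beta\sum_\gamma z^\gamma q_{\beta,\gamma}=p\sum_\beta z^\beta y_\beta.
\]
The right-hand side lies in $pJ^{n-e}Q$, and hence so does $q$.
\end{proof}

\begin{definition}\label{def:F}
Fix $e$ as in Proposition \ref{p:AR}. For $n\in\ZZ$ and $q\in Q$, let
\[
F^n=\sum_{i\geq0}p^iJ^{n-ei}\qquad\text{and}\qquad w(q)=\sup\{n:q\in F^nQ\}.
\]
\end{definition}

The $F^n$ form a descending chain of two-sided ideals, with $F^n=\Lambda$ for $n\leq0$. They satisfy
\begin{equation}\label{eq:F}
F^nF^{n'}\subseteq F^{n+n'}\qquad\text{and}\qquad F^n=J^n+pF^{n-e}.
\end{equation}
By Lemma \ref{l:words}(3), each $F^n$ has finite index in $\Lambda$.

\begin{proposition}\label{p:norm}
The group $Q$ embeds in a non-Archimedean $\QQ_p$-Banach space $\B$ in such a way that $\|q\|=p^{-w(q)/e}$ for all $q\in Q$.
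\end{proposition}
\begin{proof}
By \eqref{eq:F} and Proposition \ref{p:AR},
\[
pQ\cap F^nQ=(pQ\cap J^nQ)+pF^{n-e}Q=pF^{n-e}Q.
\]
Since $Q$ has no $p$-torsion, it follows that $pq\in F^nQ$ if and only if $q\in F^{n-e}Q$. Thus $w(pq)=w(q)+e$.

Next let $q\neq0$. By \eqref{eq:sep} we can write $q=p^iq'$ with $\ol q'\neq0$, and there is an $n\geq 0$ with $\ol q'\notin\fa^n\ol Q$. The image of $F^nQ$ in $\ol Q$ is $\fa^n\ol Q$, so $w(q')<n$. Hence $w(q)$ is finite.

Each $F^nQ$ is a $\ZZ_{(p)}$-module. Therefore $w(q+q')\geq\min(w(q),w(q'))$, and $w$ is unchanged by multiplication by a unit of $\ZZ_{(p)}$. We conclude that $q\mapsto p^{-w(q)/e}$ extends to an ultrametric norm on the $\QQ$-vector space $Q[1/p]$, with $\|\lambda q\|=|\lambda|_p\|q\|$ for $\lambda\in\QQ$. We take $\B$ to be its completion.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}
We first show that a power of $T$ is close to the identity. Note that $e$ has already been fixed, and that the power is allowed to depend on it.

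\begin{lemma}\label{l:close}
There is an integer $m\geq1$ such that $\Delta=T^m-1$ satisfies $\Delta(F^nM)\subseteq F^{n+e}M$ for all $n\geq0$.
\end{lemma}
\begin{proof}
Since $\sigma(J)=J$, we have $\sigma(F^n)=F^n$ and $T(F^nM)=F^nM$. So $\sigma$ permutes the finite set $\Lambda/F^{e+1}$ and $T$ permutes the finite set $M/F^eM$. Choose $m$ such that the $m$th powers of both permutations are trivial, and let $\tau=\sigma^m$.

We claim that $(\tau-1)J^n\subseteq F^{n+e}$ for all $n\in\ZZ$. For $n\leq0$ this holds because $(\tau-1)\Lambda\subseteq F^{e+1}$. For $n\geq1$ and $a_1,\dots,a_n\in J$ we have
\[
\tau(a_1\cdots a_n)-a_1\cdots a_n=\sum_{i=1}^n\tau(a_1\cdots a_{i-1})\,(\tau(a_i)-a_i)\,a_{i+1}\cdots a_n,
\]
and the $i$th term lies in $F^{i-1}F^{e+1}F^{n-i}\subseteq F^{n+e}$. This proves the claim. Since $p^i\in F^{ei}$, it follows that $(\tau-1)F^n\subseteq F^{n+e}$.

Finally, for $a\in F^n$ and $y\in M$,
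\[
\Delta(ay)=(\tau(a)-a)T^my+a\Delta(y)\in F^{n+e}M+F^nF^eM\subseteq F^{n+e}M.\qedhere
\]
\end{proof}

We need Strassman's theorem \cite[Chapter 4, Theorem 4.1]{Cassels} for series with coefficients in $\B$. The usual argument applies, and we include it for convenience.

\begin{lemma}\label{l:strassman}
Let $G(t)=\sum_{i\geq0}g_it^i$, where $g_i\in\B$ and $\|g_i\|\to0$. If $G$ has infinitely many zeros in $\ZZ$, then $G=0$.
\end{lemma}
\begin{proof}
Let $n_1,n_2,\dots$ be distinct zeros. Then $G=(t-n_1)G_1$, where the coefficient of $t^j$ in $G_1$ is $\sum_{i>j}n_1^{i-j-1}g_i$. This coefficient has norm at most $\sup_{i>j}\|g_i\|$, and $G_1$ vanishes at $n_2,n_3,\dots$. Repeating the argument, we get $G=(t-n_1)\cdots(t-n_r)G_r$, where all coefficients of $G_r$ have norm at most $\sup_{i\geq r}\|g_i\|$. The same bound then holds for all coefficients of $G$. Now let $r\to\infty$.
\end{proof}

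\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $m$ and $\Delta$ as in Lemma \ref{l:close}, and let $u\in M$. Then $\Delta^ju\in F^{ej}M$, so $\rho(\Delta^ju)\in F^{ej}Q$ and $\|\rho(\Delta^ju)\|\leq p^{-j}$. Consider
\[
G(t)=\sum_{j\geq0}\binom tj\rho(\Delta^ju).
\]
The polynomial $j!\binom tj$ has integer coefficients. Since $p\geq3$,
\[
\|\rho(\Delta^ju)/j!\|\leq p^{-j+j/(p-1)}\longrightarrow0.
\]
Hence $G$ is a power series over $\B$ whose coefficients tend to zero.

For each $i\geq1$, the operator $\Delta^i$ vanishes on $M/F^{ei}M$. The binomial formula for $(1+\Delta)^n$ therefore holds on this quotient for every integer $n$, including negative $n$. That is,
\[
T^{mn}u\equiv\sum_{j<i}\binom nj\Delta^ju\pmod{F^{ei}M}.
\]
Applying $\rho$ and letting $i\to\infty$, we obtain $G(n)=\rho(T^{mn}u)$ for all $n\in\ZZ$. Since $Q$ embeds in $\B$, the theorem follows from Lemma \ref{l:strassman}.
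\end{proof}

Applying the theorem to $u,Tu,\dots,T^{m-1}u$ gives the form that we use.

\begin{corollary}\label{cor:local}
Under the hypotheses of Theorem \ref{thm:local}, the set $\{n\in\ZZ:\rho(T^nu)=0\}$ is an SML set for every $u\in M$.
\end{corollary}

\section{Theorem \ref{thm:main} for finitely generated algebras}\label{sec:algebras}
In this section and the next, we fix a model $A_R$ as in Definition \ref{def:cf}, and generators $x_1,\dots,x_g$ of $A_R$ as an $R$-algebra. The prime $p$ is supplied by the following lemma.

\begin{lemma}\label{l:dvr}
Let $S\subseteq k$ be a finitely generated subring, and suppose that finitely many nonzero elements of $S$ are given. There are an odd prime $p$ and a discrete valuation ring $\fo$ with $S\subseteq\fo\subseteq\Frac(S)$, such that $\fo/p\fo=\FF_p$ and the given elements are units of $\fo$.
\end{lemma}
\begin{proof}
The Lech--Cassels embedding theorem \cite[Chapter 5, Theorem 1.1]{Cassels} states that, for infinitely many $p$, a finitely generated field of characteristic zero embeds in $\QQ_p$ so that a prescribed finite set of nonzero elements lands in $\ZZ_p^\times$. Apply it to $\Frac(S)$, with the given elements together with a set of nonzero generators of $S$. Let $\fo$ be the preimage of $\ZZ_p$.
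\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $u_1,\dots,u_r$ generate $M$, with $u_1=u$. For a ring $S$ with $R\subseteq S\subseteq k$, let $M_S=\sum_jA_Su_j$, and let $Q_S$ be the image of $M_S$ in $M/N$. Choose such an $S$, finitely generated, with $\sigma^{\pm1}(x_i)\in A_S$ and $T^{\pm1}u_j\in M_S$ for all $i$ and $j$. By Definition \ref{def:cf}(1), after inverting an element of $S$ we may assume that $Q_S$ is a free $S$-module.

Choose $p$ and $\fo$ as in Lemma \ref{l:dvr}, and put $\Lambda=A_\fo$ and $Q=Q_\fo$. Then $\sigma(\Lambda)=\Lambda$ and $T(M_\fo)=M_\fo$. An $S$-basis of $Q_S$ spans $Q$ over $\fo$ and is linearly independent over $\Frac(S)$, so $Q$ is a free $\fo$-module. This gives the first two conditions in \eqref{eq:sep}.

The ring $\ol\Lambda=A_R\otimes_R\FF_p$ is a finitely generated $\FF_p$-algebra and a finitely generated module over its centre $Z$. By the Artin--Tate lemma \cite[13.9.10]{MR}, $Z$ is a finitely generated $\FF_p$-algebra. So $Z$ is noetherian, its maximal ideals have finite index, and there are only finitely many of each index. In particular, every maximal ideal of $Z$ has a finite orbit under $\ol\sigma$.

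For each of the finitely many associated primes of the $Z$-module $\ol Q$, choose a maximal ideal containing it. Let $\fa$ be the intersection of these maximal ideals and all of their images under powers of $\ol\sigma$. Then $\fa$ has finite index and $\ol\sigma(\fa)=\fa$. No element of $1+\fa$ lies in an associated prime of $\ol Q$, so every such element acts injectively on $\ol Q$. Krull's intersection theorem now gives $\bigcap_n\fa^n\ol Q=0$.

Thus Corollary \ref{cor:local} applies to the natural map $\rho:M_\fo\to Q$. Since $T^nu\in N$ if and only if $\rho(T^nu)=0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ideals}]
Taking $M=A$ and $T=\sigma$, we see that $\{n:\sigma^n(a)\in I'\}$ is an SML set for each $a\in A$. A finite intersection of SML sets is an SML set, and $I$ is finitely generated. This proves (1).

For (2), suppose that a nonzero element $a$ lies in $\sigma^n(I)$ for infinitely many $n$. The set of all such $n$ is an SML set, so it contains a progression $n_0+m\ZZ$ with $m\geq1$. Hence the left ideal $I_0=\bigcap_{n\in n_0+m\ZZ}\sigma^n(I)$ is nonzero. In a noetherian domain, finitely many nonzero left ideals have nonzero intersection. Therefore
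\[
\bigcap_{n\in\ZZ}\sigma^n(I)=\bigcap_{j=0}^{m-1}\sigma^j(I_0)\neq0,
\]
contrary to the hypothesis.
\end{proof}

\section{Theorem \ref{thm:main} for division rings}\label{sec:division}
We now assume that the reductions of $A$ are integral, and we let $\sigma$ be a $k$-algebra automorphism of the quotient division ring $D$ of $A$. Iterating $\sigma$ may introduce infinitely many denominators, and we must find a ring that contains all of them and to which Theorem \ref{thm:local} still applies. We first show that $\sigma$ can be reduced modulo $p$. We then choose a periodic orbit on the spectrum of the centre, and localize along it. Condition (1) of Definition \ref{def:cf} is not used in this section.

Identify $M$ with the space $D^r$ of row vectors. There are $r\times r$ matrices $C$, $C'$ and $E$ over $D$ such that
\[
T(y)=\sigma(y)C,\qquad T^{-1}(y)=\sigma^{-1}(y)C',\qquad N=\{y:yE=0\}.
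\]
Let $\Xi\subseteq D$ be the finite set consisting of the $\sigma^{\pm1}(x_i)$ and the entries of $C$, $C'$, $E$ and $u$. Choose nonzero $b,b'\in A$ with $b\,\Xi\subseteq A$ and $b'\sigma^{\pm1}(b)\in A$. Choose a finitely generated ring $S$ with $R\subseteq S\subseteq k$ such that $A_S$ contains $b$, $b'$, $b\,\Xi$ and $b'\sigma^{\pm1}(b)$. Each of the four elements $b$, $b'$, $b'\sigma^{\pm1}(b)$ has a nonzero coordinate with respect to a fixed $R$-basis of $A_R$. Apply Lemma \ref{l:dvr} to these four coordinates, and put $\Lambda=A_\fo$. Then none of the four elements lies in $p\Lambda$.

The ring $\Lambda[1/p]=A_{\Frac(S)}$ is noetherian, because $A$ is obtained from it by extending the base field. Hence $\Lambda$ is an Ore domain, and we write $D_0\subseteq D$ for its quotient division ring. Since $\Lambda$ is free over $\fo$ and $\ol\Lambda$ is a domain, $v(a)=\sup\{j:a\in p^j\Lambda\}$ is a valuation on $\Lambda$. It extends to $D_0$ by $v(c^{-1}a)=v(a)-v(c)$; see \cite[\S9.1]{Cohn}. Let $V$ be its valuation ring. Every element of $V$ has the form $c^{-1}a$ with $a,c\in\Lambda$ and $v(c)=0$, and $\Lambda\cap p^jV=p^j\Lambda$. Thus $\ol D=V/pV$ is the quotient division ring of $\ol\Lambda$. By our choices,
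\begin{equation}\label{eq:units}
b,\ \sigma(b),\ \sigma^{-1}(b)\in V^\times\qquad\text{and}\qquad\Xi\subseteq V.
\end{equation}

As in \S\ref{sec:algebras}, the centre $Z$ of $\ol\Lambda$ is a finitely generated $\FF_p$-algebra, and now it is a domain. Every nonzero $a\in\ol\Lambda$ is integral over $Z$. An integral equation of least degree has nonzero constant term, so
\begin{equation}\label{eq:norm}
aa'=a'a\in Z\smallsetminus\{0\}\qquad\text{for some }a'\in\ol\Lambda.
\end{equation}
It follows that $\ol D=L\ol\Lambda$, where $L=\Frac(Z)$, and that $L$ is the centre of $\ol D$.

\begin{lemma}\label{l:V}
We have $\sigma(V)=V$.
\end{lemma}
\begin{proof}
By \eqref{eq:units} we have $\sigma(\Lambda)\subseteq V$, so $\sigma$ induces a homomorphism $\phi:\ol\Lambda\to\ol D$. We show that $\phi$ is injective.

The elements $a_i=b\,\sigma^{-1}(x_i)$ lie in $\Lambda$ and satisfy $\sigma(a_i)=\sigma(b)x_i$. Since $\phi(\ol b)\neq0$, we get $\ol x_i=\phi(\ol b)^{-1}\phi(\ol a_i)$. Hence $\phi(\ol\Lambda)$ generates $\ol D$ as a division ring, and in particular $\phi(Z)\subseteq L$. Let $L'=\Frac(\phi(Z))$. The ring $L'\phi(\ol\Lambda)$ is a finite-dimensional domain over $L'$. It is therefore a division ring, and so it equals $\ol D$. Thus $L$ is finite over $L'$, and the finitely generated domains $Z$ and $\phi(Z)$ have the same Krull dimension. This forces $Z\cap\ker\phi=0$, and \eqref{eq:norm} gives $\ker\phi=0$.

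It follows that $v(\sigma(a))=v(a)$ for all $a\in\Lambda$, so $\sigma(V)\subseteq V$. The same argument applies to $\sigma^{-1}$.
\end{proof}

Consequently $\sigma$ induces an automorphism $\ol\sigma$ of $\ol D$, and hence of $L$. We use the following consequence of Hrushovski's twisted Lang--Weil theorem \cite{Hru}. See \cite{Var} for a geometric proof of the underlying statement, and \cite{Amerik} and \cite[Proposition 7.2]{Xie} for this form.

\begin{theorem}[Hrushovski]\label{thm:hru}
Let $Y$ be an irreducible variety over $\ol\FF_p$, let $f$ be a dominant rational self-map of $Y$, and let $W\subseteq Y$ be a dense open set on which $f$ is defined. Then $f$ has a periodic point whose whole orbit lies in $W$.
\end{theorem}

\begin{lemma}\label{l:orbit}
There are maximal ideals $\fm_1,\dots,\fm_l$ of $Z$, with $l\geq1$, such that the multiplicative set $\Sigma=Z\smallsetminus\bigcup_i\fm_i$ has the following properties:
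\begin{enumerate}
\item $\ol\sigma(\Sigma^{-1}Z)=\Sigma^{-1}Z$;
\item $\ol b$ is a unit of $\Sigma^{-1}\ol\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:norm}, there is a nonzero $\delta\in Z$ such that $\ol b$ is a unit of $\ol\Lambda[1/\delta]$. Let $X=\Spec Z$, and let $f$ be the birational self-map of $X$ with $f^*=\ol\sigma|_L$. Choose a dense open set $U\subseteq X$ on which $f$ is an open immersion and $\delta$ does not vanish.

Some iterate $f^j$, with $j\geq1$, preserves an irreducible component $Y$ of $X\otimes\ol\FF_p$. The points $y\in Y$ for which $y,f(y),\dots,f^{j-1}(y)$ all lie over $U$ form a dense open set $W$. Apply Theorem \ref{thm:hru} to $f^j$ and $W$, and project the $f$-orbit of the resulting point to $X$. We obtain a finite nonempty set $O$ of closed points of $U$ with $f(O)=O$. Let the $\fm_i$ be the corresponding maximal ideals.

For $x\in O$ we have $\ol\sigma(\mathcal O_{X,f(x)})=\mathcal O_{X,x}$. Since $\Sigma^{-1}Z=\bigcap_{x\in O}\mathcal O_{X,x}$, this gives (1). Property (2) holds because $\delta\in\Sigma$.
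\end{proof}

Let $\C=\{c\in\Lambda:\ol c\in\Sigma\}$, a multiplicative set of units of $V$. Consider the subring of $V$ generated by $\Lambda$ and the elements $c^{-1}$ with $c\in\C$. We define $\Lambda'$ to be its closure in the $p$-adic topology of $V$.

\begin{proposition}\label{p:Lambda}
The ring $\Lambda'$ has the following properties:
\begin{enumerate}
\item $\Lambda'\cap pV=p\Lambda'$ and $\Lambda'/p\Lambda'=\Sigma^{-1}\ol\Lambda$;
\item an element of $\Lambda'$ that is a unit modulo $p$ is a unit of $\Lambda'$;
\item $\Xi\subseteq\Lambda'$ and $\sigma(\Lambda')=\Lambda'$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $a,c\in\Lambda$ we have
\[
c^pa-ac^p=\sum_{n=1}^p\binom pn(\ad c)^n(a)\,c^{p-n}.
\]
So if $c$ is central modulo $p^i$ with $i\geq1$, then $c^p$ is central modulo $p^{i+1}$. Fix $j\geq1$. For $c\in\C$, it follows that $c^{p^{j-1}}$ is central in $\Lambda/p^j\Lambda$, and hence in $V/p^jV$.

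Consider the fractions $c^{-1}a$, where $a\in\Lambda$ and $c\in\C$ is central modulo $p^j$. Their images form a subring of $V/p^jV$. This subring contains the image of $\Lambda$. It also contains the inverse of every $c\in\C$, since $c^{-1}=c^{-p^{j-1}}c^{p^{j-1}-1}$. Thus every element of $\Lambda'$ is congruent modulo $p^jV$ to such a fraction.

Now suppose that $y\in V$ and $py\in\Lambda'$. Write $py\equiv c^{-1}a\pmod{p^jV}$. Then $a\in\Lambda\cap pV=p\Lambda$, and $y\equiv c^{-1}(a/p)\pmod{p^{j-1}V}$. As $j$ is arbitrary and $\Lambda'$ is closed, we get $y\in\Lambda'$. The image of $\Lambda'$ in $\ol D$ is $\Sigma^{-1}\ol\Lambda$ by construction, so (1) holds.

For (2), let $a,a',y\in\Lambda'$ satisfy $aa'=1-py$. Then $a$ is a unit of $V$, and $a^{-1}$ is the limit of the elements $a'\sum_{i<j}p^iy^i$ of $\Lambda'$.

By (2) and Lemma \ref{l:orbit}(2), we have $b^{-1}\in\Lambda'$. Hence $\Xi\subseteq b^{-1}\Lambda\subseteq\Lambda'$, and so $\sigma(\Lambda)\subseteq\Lambda'$. For $c\in\C$, the reduction $\ol\sigma(\ol c)$ of $\sigma(c)$ is a unit of $\Sigma^{-1}Z$ by Lemma \ref{l:orbit}(1). So $\sigma(c^{-1})\in\Lambda'$ by (2). Lemma \ref{l:V} shows that $\sigma$ is continuous on $V$, and therefore $\sigma(\Lambda')\subseteq\Lambda'$. The same holds for $\sigma^{-1}$, which proves (3).
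\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Proposition \ref{p:Lambda}(1), the ring $\Lambda'/p\Lambda'$ is a finitely generated module over the noetherian semilocal central subring $Z'=\Sigma^{-1}Z$. The Jacobson radical $\fa$ of $Z'$ has finite index, and $\ol\sigma(\fa)=\fa$.

Let $M'=Q=(\Lambda')^r$. By Proposition \ref{p:Lambda}(3), we have $u\in M'$ and $T(M')=M'$, and $\rho(y)=yE$ defines a homomorphism $M'\to Q$. The first two conditions in \eqref{eq:sep} hold because $\Lambda'\subseteq V$. The third holds by Krull's intersection theorem. Corollary \ref{cor:local}, applied to $\Lambda'$, $Z'$ and $M'$, shows that $\{n:(T^nu)E=0\}$ is an SML set. This is the set of $n$ with $T^nu\in N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
The hypotheses used in this section also hold for the opposite algebra of $A$. Theorem \ref{thm:main}(2) is therefore valid for right vector spaces as well.

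If all of the $a_j$ vanish there is nothing to prove. Otherwise let $r$ be the largest index with $a_r\neq0$. For $n\geq d-1$, let $y_n$ be the column vector with entries $s_n,\sigma(s_{n-1}),\dots,\sigma^{r-1}(s_{n-r+1})$. Then $y_{n+1}=H\sigma(y_n)$, where $H$ has first row $(a_1,\dots,a_r)$, ones on the subdiagonal, and zeros elsewhere. Since $a_r\neq0$, the map $y\mapsto H\sigma(y)$ is a $\sigma$-semilinear bijection of the right vector space $D^r$. Apply the theorem to the vector $y_{d-1}$ and the subspace on which the first coordinate vanishes.
\end{proof}

\section{Limits of Theorem \ref{thm:main}}\label{sec:limits}
The first example shows that finite generation, which is all that is needed in the commutative case, does not suffice in general.

\begin{example}
Let $\Gamma$ be the free group on $a$ and $t$, let $A=k[\Gamma]$, and let $\sigma$ be conjugation by $t$. Given any set $\mathcal S\subseteq\ZZ$, let $H$ be the subgroup generated by the elements $t^nat^{-n}$ with $n\in\mathcal S$. Let $I$ be the annihilator of the coset $H$ in the module $k[\Gamma/H]$. The elements $t^nat^{-n}$ with $n\in\ZZ$ freely generate a subgroup of $\Gamma$. Hence $\{n:\sigma^n(a-1)\in I\}=\mathcal S$.
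\end{example}

The second example explains why we assume that $T$ is bijective.

\begin{example}
Let $A=k[x]$ and $\sigma(x)=x+1$. Let $C(x)$ be any $r\times r$ matrix over $A$, and define $T(y)=\sigma(y)C(x)$ on $M=A^r$. Given a row vector $u$ and a column vector $\xi$ over $k$, let $N=\{y:y(0)\xi=0\}$. For $n\geq0$, we have $T^nu\in N$ if and only if
\[
u\,C(n-1)\cdots C(1)C(0)\,\xi=0.
\]
After a shift of the index and multiplication by nonzero factors, every sequence satisfying a linear recurrence with polynomial coefficients has this form. So a one-sided version of Theorem \ref{thm:main}(1) for arbitrary semilinear maps would solve Rubel's problem on the zeros of such sequences, which to our knowledge remains open; see \cite{Wibmer}.
\end{example}

Lastly, a closed point of an affine scheme lies on a closed subscheme exactly when its residue field is a quotient module of the coordinate ring of that subscheme. This suggests a different noncommutative statement, about the existence of homomorphisms to the twists of a simple module. That statement is false, even for Weyl algebras.

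\begin{example}
Let $A$ be the second Weyl algebra, with generators $x,y,\partial_x,\partial_y$. Let $\sigma$ send $y$ to $y+1$ and fix the other generators. The simple modules
\[
M_n=A/(A\partial_x+A(y-n))\cong k[x]\otimes k[\partial_y]
\]
are the twists of $M_0$ by the powers of $\sigma$. Let $P=(x\partial_x)^2-y$. Then $\Hom_A(A/AP,M_n)$ is the kernel of $P$ on $M_n$. On the summand $x^j\otimes k[\partial_y]$, the operator $P$ acts as the scalar $j^2-n$ minus the locally nilpotent operator $y-n$. Hence $\Hom_A(A/AP,M_n)\neq0$ if and only if $n$ is a square.
\end{example}

\appendix
\section{Algebras with centrally finite reductions}
Here we verify Definition \ref{def:cf} for the algebras listed in the introduction. The arguments are standard.

\begin{proposition}\label{p:examples}
The following $k$-algebras have integral centrally finite reductions:
\begin{enumerate}
\item the ring of differential operators on a smooth geometrically integral affine variety, and in particular every Weyl algebra;
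\item the enveloping algebra of a finite-dimensional Lie algebra;
\item quantum affine spaces and quantum tori, with relations $x_ix_j=q_{ij}x_jx_i$ for $i<j$ and arbitrary $q_{ij}\in k^\times$;
\item the algebra $\mathcal O_q(M_n)$ of quantum matrices, for any $q\in k^\times$.
\end{enumerate}
Moreover, if an algebra has centrally finite reductions, then so does each of its factor algebras.
\end{proposition}

We begin with a form of the generic freeness lemma; compare \cite[\S9.4]{MR}.

\begin{lemma}\label{l:free}
Let $S$ be a commutative domain, and let $B$ be an $S$-algebra spanned by the ordered monomials $x^\alpha$ in elements $x_1,\dots,x_g$. Suppose that $\NN^g$ has a well-ordering, compatible with addition, such that
\begin{equation}\label{eq:pbw}
x^\beta x^\alpha\in S^\times x^{\alpha+\beta}+\sum_{\gamma<\alpha+\beta}Sx^\gamma\qquad\text{for all }\alpha,\beta.
\end{equation}
Then for every finitely generated $B$-module $Q$ there is a nonzero $s\in S$ such that $Q[1/s]$ is free over $S[1/s]$.
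\end{lemma}
\begin{proof}
An extension of free modules is free, so we may assume that $Q=Bq$ is cyclic. Let $I_\alpha$ be the ideal of those $s\in S$ with $sx^\alpha q\in\sum_{\gamma<\alpha}Sx^\gamma q$. Multiplying such a relation by $x^\beta$ and using \eqref{eq:pbw}, we see that $I_\alpha\subseteq I_{\alpha+\beta}$. By Dickson's lemma, the set of $\alpha$ with $I_\alpha\neq0$ has finitely many minimal elements in the coordinatewise order. So some nonzero $s\in S$ lies in every nonzero $I_\alpha$. By induction along the well-ordering, the elements $x^\alpha q$ with $I_\alpha=0$ span $Q[1/s]$. They are linearly independent, because the largest index $\alpha$ in a nontrivial relation would have $I_\alpha\neq0$.
\end{proof}

The hypotheses of Lemma \ref{l:free} are preserved by extension of scalars. They hold if $B$ has an $\NN$-filtration whose associated graded ring is a finitely generated commutative $S$-algebra. Indeed, let the $x_i$ lift homogeneous generators of degrees $d_i$, and order $\NN^g$ first by $\sum_id_i\alpha_i$ and then lexicographically.

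\begin{proof}[Proof of Proposition \ref{p:examples}]
For (1), spread the variety out to a smooth affine scheme with geometrically integral fibres over a finitely generated ring $R\subseteq k$. Let $A_R$ be its ring of crystalline differential operators, which is generated by functions and vector fields. Its associated graded ring is the coordinate ring of the relative cotangent bundle. So Lemma \ref{l:free} applies, and after localizing $R$ we may assume that $A_R$ is free. The fibres of $A_R$ over fields are noetherian domains, since their associated graded rings are. Over $\FF_p$, the elements $f^p$ and $\xi^p-\xi^{[p]}$ are central for every function $f$ and vector field $\xi$, where $\xi^{[p]}$ is the $p$th power of $\xi$ as a derivation \cite[\S1.3]{BMR}. Their symbols include the $p$th powers of a set of generators of the associated graded ring. Hence the reduction is a finitely generated module over its centre.

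For (2), let $R$ be generated by the structure constants with respect to a basis $x_1,\dots,x_g$. The Poincar\'e--Birkhoff--Witt theorem shows that the enveloping algebra over $R$ is free, that it satisfies the hypotheses of Lemma \ref{l:free}, and that its fibres over fields are noetherian domains. The Lie algebra over $\FF_p$ is a finite set, so for each $i$ there are $j<l$ with $(\ad x_i)^{p^j}=(\ad x_i)^{p^l}$ on it. Then $x_i^{p^l}-x_i^{p^j}$ is central. Hence finitely many ordered monomials span the reduction over its centre.

For (3), let $R$ be generated by the $q_{ij}^{\pm1}$. For a torus we include the $x_i^{-1}$ among the generators. The algebra over $R$ is an iterated skew polynomial or skew Laurent ring, so it is free and its fibres over fields are noetherian domains. Condition \eqref{eq:pbw} holds with no lower terms. Over $\FF_p$, the $(p-1)$st power of each generator is central.

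For (4), let $R=\ZZ[q^{\pm1}]\subseteq k$. The algebra over $R$ is again an iterated skew polynomial ring \cite[Chapter I.2]{BG}. Its relations say that for $i<i'$ and $j<j'$, the elements $a=x_{ij}$, $b=x_{ij'}$, $c=x_{i'j}$, $d=x_{i'j'}$ satisfy
\[
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\quad ad-da=(q-q^{-1})bc.
\]
List the generators row by row, and order the exponent vectors lexicographically. Replacing $ad$ by $bc$ lowers the exponent vector, so \eqref{eq:pbw} holds. The relations give
\[
a^ld-da^l=q(1-q^{-2l})a^{l-1}bc\qquad\text{and}\qquad ad^l-d^la=q(1-q^{-2l})bc\,d^{l-1}.
\]
Over $\FF_p$ we have $q^{p-1}=1$, so every $x_{ij}^{p-1}$ is central.

Finally, let $A$ have centrally finite reductions and let $I$ be an ideal of $A$. Enlarge $R$ so that $A_R$ contains a finite set of generators of $I$, and let $I_R$ be the ideal that they generate in $A_R$. By Definition \ref{def:cf}(1), after localizing $R$ we may assume that $A_R/I_R$ is free. It is then a model of $A/I$, and it inherits both conditions of Definition \ref{def:cf}.
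\end{proof}

\begin{thebibliography}{99}

\bibitem{Amerik} E.~Amerik, \emph{Existence of non-preperiodic algebraic points for a rational self-map of infinite order}, Math. Res. Lett. \textbf{18} (2011), 251--256.

\bibitem{Bell} J.~P. Bell, \emph{A generalised Skolem--Mahler--Lech theorem for affine varieties}, J. London Math. Soc. (2) \textbf{73} (2006), 367--379; corrigendum, \textbf{78} (2008), 267--272.

\bibitem{BGT} J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

\bibitem{BL} J.~P. Bell and J.~C. Lagarias, \emph{A Skolem--Mahler--Lech theorem for iterated automorphisms of $K$-algebras}, Canad. J. Math. \textbf{67} (2015), 286--314.

\bibitem{BK} A.~Belov-Kanel and M.~Kontsevich, \emph{Automorphisms of the Weyl algebra}, Lett. Math. Phys. \textbf{74} (2005), 181--199.

\bibitem{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c, and D.~Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. (2) \textbf{167} (2008), 945--991.

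\bibitem{BG} K.~A. Brown and K.~R. Goodearl, \emph{Lectures on algebraic quantum groups}, Birkh\"auser, Basel, 2002.

\bibitem{Cassels} J.~W.~S. Cassels, \emph{Local fields}, London Math. Soc. Student Texts, vol.~3, Cambridge University Press, 1986.

\bibitem{Cohn} P.~M. Cohn, \emph{Skew fields: theory of general division rings}, Encyclopedia Math. Appl., vol.~57, Cambridge University Press, 1995.

\bibitem{Duarte} A.~Duarte, \emph{Noncommutative Skolem--Mahler--Lech theorem}, arXiv:2612.29561.

\bibitem{EW} P.~Etingof and C.~Walton, \emph{Finite dimensional Hopf actions on algebraic quantizations}, Algebra Number Theory \textbf{10} (2016), 2287--2310.

\bibitem{GH} D.~Ghioca and Y.~Huang, \emph{A non-abelian variant of the classical Mordell--Lang conjecture}, available at \url{https://personal.math.ubc.ca/~dghioca/papers/ML-nonabelian_revision_final.pdf}.

\bibitem{Hru} E.~Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.

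\bibitem{Lech} C.~Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem{LL} J.~Lesieutre and D.~Litt, \emph{Dynamical Mordell--Lang and automorphisms of blow-ups}, Algebr. Geom. \textbf{6} (2019), 1--25.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math., vol.~30, American Mathematical Society, 2001.

\bibitem{Poonen} B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

\bibitem{ST} P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003), 145--196.

\bibitem{Tsu} Y.~Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. \textbf{42} (2005), 435--452.

\bibitem{Var} Y.~Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, J. Algebraic Geom. \textbf{27} (2018), 1--20.

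\bibitem{Wibmer} M.~Wibmer, \emph{Skolem--Mahler--Lech type theorems and Picard--Vessiot theory}, J. Eur. Math. Soc. \textbf{17} (2015), 523--533.

\bibitem{Xie} J.~Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\end{thebibliography}

\end{document}
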